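# Omitting bridges from the universal Khovanov complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boozer showed that reduced Khovanov homology over $\mathbb F_2$ can be computed from a cube of resolutions that omits the crossings of one overpass or one underpass. We lift his closed formula to $\mathbb Z[H]$, and hence to the integral, unreduced, Lee, Bar-Natan and equivariant theories. The long differentials arise from conjugating the cube differential by $\exp(Q/H)$. We also omit an overpass and an adjacent underpass simultaneously, and show that differentials of length at least three are then necessary.

## 1. Introduction

### Previous results

Let a link be the closure of a 1-tangle diagram $T$ in the annulus by one overpass or one underpass. Boozer [Bo1] constructed a complex on the cube of resolutions of $T$ alone. Its differential is given by a closed formula involving single saddles and pairs of saddles. He proved that it is homotopy equivalent to the **reduced Khovanov complex over $\mathbb F_2$**. The sequel [Bo2] also works over $\mathbb F_2$, and I know of no extension of the formula to other coefficients or Frobenius algebras.

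There are three related lines of work.

- Turaev [Tu] proved the corresponding identity for the Jones polynomial, and Kutluay [Ku] categorified Turaev's invariant of $T$ itself.
- Yang [Ya] constructed a spectral sequence from the annular Khovanov homology of a link to the reduced Khovanov homology of its union with the axis.
- Droz and Wagner [DW] cancelled generators of the integral Khovanov complex using a winding-number filtration. Their differential is defined by elimination.

### Setting

Put $R=\mathbb Z[H]$ and $A=R[x]/(x^2-Hx)$, with multiplication $m$ and
$$\Delta(1)=1\otimes x+x\otimes1-H\,1\otimes 1,\qquad \Delta(x)=x\otimes x,\qquad \operatorname{tr}(1)=0,\quad\operatorname{tr}(x)=1.$$
The quantum degrees of $1,x,H$ are $1,-1,-2$. Let $\tau$ be the involution $x\mapsto H-x$ of $A$. Let $\operatorname{ev}_0,\operatorname{ev}_H:A\to R$ be evaluation at $x=0$ and $x=H$.

Let $D$ be a based link diagram with $n_+$ positive and $n_-$ negative crossings. Put the basepoint at infinity, so that the based component is a long strand, vertical outside a compact set and traversed upward. In the 0-smoothing of a crossing, a traveller on the overstrand turns left.

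The reduced Bar-Natan complex $BN(D)$ assigns $A$ to each circle of a resolution and $R$ to its long arc. Saddles between circles act by $m$ or $\Delta$. A merge into the arc acts by $\operatorname{ev}_H$, and a split from the arc by $1\mapsto x$.

This complex is universal [BN, Kh, Na]. Setting $H=0$ gives the reduced integral Khovanov complex. The unreduced complex of $\mathbb Z[h,t][X]/(X^2-hX-t)$ is obtained by the base change $H=2X_0-h$, $x=X+X_0-h$, where $X_0$ is the variable on the based circle.

Let $\alpha$ be an initial segment of the long strand with only overcrossings. Let $\beta$ be a final segment with only undercrossings, disjoint from $\alpha$. A segment without crossings is *trivial*.

Deleting $\alpha$ and $\beta$ leaves a diagram $T$ with two endpoints: the *tail*, where $\alpha$ ends, and the *head*, where $\beta$ begins. Crossings on $\alpha\cup\beta$ are *frozen*, and the others are *live*. A choice $u$ of smoothings at the live crossings gives a resolution $T_u$, consisting of circles and an arc oriented from tail to head. Write $|u|$ for the number of 1-smoothings.

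### New results

First suppose that $\beta$ is trivial, which is Boozer's situation. Let $\alpha$ have $\ell$ crossings. Let $w(u)$ be the algebraic number of times the arc of $T_u$ crosses $\alpha$ from left to right. Put
$$C(T)=\bigoplus_u A^{\otimes\{\text{circles of }T_u\}}\Big[\,|u|+\tfrac{\ell+w(u)}2-n_-,\ \ |u|+\tfrac{\ell+3w(u)}2+n_+-2n_-\Big],\tag{1}$$
where the brackets shift the homological and quantum gradings.

Given a sign $\varepsilon$ on each edge of the cube, define $\partial_0,L,Q$ by summing the following edge maps. Uninvolved circles carry the identity. "Left" and "right" refer to the side of the arc on which the saddle attaches, in the resolution containing the extra circle.

| Edge | $\partial_0$ | $L$ | $Q$ |
|---|---|---|---|
| merge or split, circles not nested | $\varepsilon m$ or $\varepsilon\Delta$ | 0 | 0 |
| merge or split, second circle inside the first | $\varepsilon m(1\otimes\tau)$ or $\varepsilon(1\otimes\tau)\Delta$ | 0 | 0 |
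| merge into the arc, left | $\varepsilon\operatorname{ev}_H$ | $\varepsilon\operatorname{tr}$ | 0 |
| merge into the arc, right | $\varepsilon\operatorname{ev}_0$ | 0 | 0 |
| split from the arc, left | $1\mapsto\varepsilon x$ | $1\mapsto\varepsilon$ | 0 |
| split from the arc, right | $1\mapsto\varepsilon(x-H)$ | 0 | 0 |
| arc to arc, $w$ drops by 2 | 0 | 0 | $\varepsilon\,\mathrm{id}$ |
| arc to arc, $w$ rises by 2 | 0 | 0 | 0 |

**Theorem A.** *Suppose $\beta$ is trivial. With the explicit signs of Section 6,*
$$\partial=\partial_0+LQ-QL$$
*is a differential on $C(T)$, and $(C(T),\partial)$ is bigraded homotopy equivalent to $BN(D)$ over $\mathbb Z[H]$. Moreover, after inverting $H$,*
$$\partial=e^{-Q/H}\,\partial_0\,e^{Q/H}.$$

Modulo $(2,H)$, the maps $\partial_0,L,Q$ are Boozer's $\partial^0_T,\tilde T^L,Q$, and we recover his theorem. By base change, the same small cube computes reduced and unreduced Khovanov homology over any ring, the Lee and Bar-Natan deformations, and the Rasmussen invariant over every field. The underpass version follows by symmetry (Section 6).

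For general $\beta$, let $M$ be the free $R$-module on the resolutions of $T$ with an orientation chosen on each circle. It has two generators per circle, like $C(T)$.

**Theorem B.** *For all $\alpha$ and $\beta$, the module $M$ has a bigrading and a differential $\partial$ such that $(M,\partial)\simeq BN(D)$ over $\mathbb Z[H]$. Each component of $\partial$ changes some number $k\ge1$ of live smoothings from 0 to 1, and none from 1 to 0. Call $k$ its length. The part $\partial_0$ of length one is given by the closed formula (7). The longer terms are given by a finite recursion.*

Filtering by $|u|$ gives, after any base change, a spectral sequence from $E_2=H_*(M,\partial_0)$ to the corresponding homology of $D$. When the long strand is the axis of an annular link, $\partial_0$ reduces modulo $(2,H)$ to the annular Khovanov differential. So Theorem B covers the settings of both Boozer and Yang. In the standard diagram of the $(p,q)$ torus link with $q\geq p$, it omits $2(p-1)$ crossings, where [Bo1] omits $p-1$.

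**Theorem C.** *The length bound in Theorem A does not extend to Theorem B. For some $(D,\alpha,\beta)$, no homogeneous differential on $M$ of the form $\partial_0+(\text{terms of length two})$ computes the reduced Khovanov homology of $D$ over $\mathbb F_2$.*

The proofs borrow three ideas. The first is Lee's diagonalization [Le], with Rasmussen's correspondence between colours and orientations [Ra]; see also [BM]. The second is the filtration and cancellation of [DW]. The third is Boozer's induction, which moves an endpoint across one strand at a time. The new ingredient is an explicit description, maintained through the induction, of the integral complex as a lattice in the localized one.

## 2. A local model after inverting $H$

Let $\Lambda$ be the exterior algebra over $\mathbb Z$ on the crossings of $D$. For a crossing $c$, let $\theta_c$ be the sum of exterior multiplication by $c$ and contraction with $c$. Then
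$$\theta_c^2=1,\qquad \theta_c\theta_{c'}=-\theta_{c'}\theta_c\quad(c\neq c').$$
Order the crossings, and encode a resolution of $D$ by the monomial $\xi\in\Lambda$ of its 1-smoothed crossings. The usual signs in the Khovanov cube are those of the operators $\theta_c$.

A *state* is a resolution of $D$ with all circles oriented and the long arc directed upward. We write it as $o\otimes\xi$, where $o$ is the induced orientation of the edges of $D$. Let $\operatorname{rot}$ be the number of counterclockwise circles minus the number of clockwise circles. This is the total turning of the state divided by $2\pi$. Give the state the bidegree
$$(\deg\xi-n_-,\ \deg\xi+\operatorname{rot}+n_+-2n_-).\tag{2}$$

In a state, each crossing is of one of two kinds.

- It is *regular* if both strands of $D$ are oriented coherently through it. Exactly one smoothing is then compatible with $o$.
- It is *alternating* if its edges point in, out, in, out. Both smoothings are then compatible with $o$. In one of them both strands turn left, and in the other both turn right.

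We use two planar facts repeatedly.

**(P1)** A strand that turns left at a smoothed crossing has the other strand on its right, and vice versa.

**(P2)** If a coherently oriented simple closed curve contains both strands of a smoothed crossing, then that crossing is alternating. Indeed, the same side of the curve faces the gap between the two strands.

Colour the regions of $D$ by $\pm1$ in checkerboard fashion, with $+1$ to the left of the first edge. For an oriented edge $e$, let $\chi(e)$ be the colour on its left. Along an oriented path, $\chi$ is unchanged at a turn and changes sign on going straight through a crossing. At an alternating crossing $s$, all four edges have the same value, denoted $\chi(s)$.

Define $d=\sum_s d_s$ as follows. Put $d_s(o\otimes \xi)=0$ unless $s$ is alternating and 0-smoothed. In that case put
$$d_s(o\otimes\xi)=\begin{cases}o\otimes\theta_s\xi&\text{if the strands turn left at }s,\\ \chi(s)H\;o\otimes\theta_s\xi&\text{if they turn right.}\end{cases}\tag{3}$$
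In particular, $d$ never changes $o$.

Put $e_+=x/H$ and $e_-=1-x/H$. These are orthogonal idempotents with $\Delta e_\pm=\pm H e_\pm\otimes e_\pm$.

**Lemma 1.** *Label each circle $K$ of a state by $e_{\chi(K)}$ if it is counterclockwise, and by $\chi(K)He_{\chi(K)}$ if it is clockwise. This identifies the $R[H^{-1}]$-span of the states, with differential $d$, with the bigraded complex $BN(D)[H^{-1}]$.*

*Proof.* The labelled resolutions form a basis with the bidegrees (2). The long arc has $\chi=+1$ and behaves as a circle labelled $e_+$. A saddle is nonzero exactly when its two strands have the same colour $\chi$, that is, when the crossing is alternating. It then preserves all edge colours, and so preserves $o$.

Suppose the saddle changes the number of circles by $a=\pm1$ and the number of clockwise circles by $b$. Its coefficient is $(\chi H)^{(1+a)/2-b}$. The change in $\operatorname{rot}$ is $a-2b$. This equals $-1$ when two left turns become right turns, and $+1$ in the opposite case. This gives (3). ∎

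## 3. Flipping loops

Consider the states that are regular at every frozen crossing. In such a state $\alpha$ and $\beta$ are oriented forward, and $o$ determines the frozen smoothings. So these states correspond bijectively to the resolutions of $T$ with oriented circles. We identify their $R$-span with $M$, graded by (2). It is closed under $d$. Put $V=M[H^{-1}]$.

From now on, "circle" and "arc" refer to components of $T_u$. They go straight through the frozen crossings.

A *loop* of a state in $M$ is an oriented simple closed curve of one of two kinds:

1. a circle;
2. for a regular live crossing $s$ that the arc visits twice, the part $\gamma_s$ of the arc between the two visits, closed up at $s$.

The curve $\gamma_s$ goes straight through $s$. The rest of the arc, joined up at $s$, crosses it exactly once. Hence $\gamma_s$ separates the tail from the head.

A loop is *flippable* if it is counterclockwise, does not enclose the head and, in case 2, has $s$ 0-smoothed. Thus **a flippable circle has the arc on its right, and a flippable $\gamma_s$ has the tail on its left.**

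Let $\gamma$ be a flippable loop of $o\otimes\xi$. Choose an edge $e$ of $\gamma$. Starting from $e$, list in order the crossings $c_1,\dots,c_{2n}$ through which $\gamma$ goes straight. Their number is even because $\chi$ changes sign exactly at these crossings. Let $\kappa(\gamma)=(-1)^j$, where $j$ is the number of edges of $\beta$ inside $\gamma$. Let $o^\gamma$ be $o$ reversed along $\gamma$. Define
$$\Phi_\gamma(o\otimes\xi)=-\kappa(\gamma)\,\chi(e)\;o^\gamma\otimes\theta_{c_1}\cdots\theta_{c_{2n}}\xi.\tag{4}$$

This does not depend on $e$: moving $e$ past $c_1$ changes the signs of both $\chi(e)$ and the product. Reversing one strand at a regular crossing changes the compatible smoothing, so (4) is, up to sign, a state in $M$. Flipping a circle preserves $u$. Flipping $\gamma_s$ changes only $u_s$, from 0 to 1.

Put $\Phi_\gamma=0$ on states in which $\gamma$ is not a flippable loop.

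**Lemma 2.** *The operators $\Phi_\gamma$ commute, and $\Phi_\gamma\Phi_{\gamma'}=0$ if $\gamma$ and $\gamma'$ share an edge.*

*Proof.* We claim that after flipping $\gamma$, the flippable loops are exactly the previously flippable loops that share no edge with $\gamma$. Loops sharing no edge with $\gamma$ are unaffected by the flip, and the claim is clear if $\gamma$ is a circle.

Let $\gamma=\gamma_t$, and suppose that after the flip some flippable $\gamma_s$ shares an edge with it. Then $s\ne t$, since $t$ is now 1-smoothed. The two corresponding intervals of the arc cannot be nested, by (P2). So they overlap, and $\gamma_s\cup\gamma_t$ is a theta graph whose common path is traversed in the same direction by both loops. Both loops enclose the tail, so their discs lie on the same side of this path. They therefore have the same sense of rotation. But $\gamma_s$ is counterclockwise and $\gamma_t$ is now clockwise. This proves the claim.

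Finally, loops with no common edge contribute even words in disjoint sets of the $\theta_c$, and such words commute. ∎

We can therefore define an automorphism of $V$ by
$$\Gamma=\prod_\gamma\Big(1+\frac{\Phi_\gamma}{H}\Big)=\Gamma_{\rm circ}\,\Gamma_{\rm arc},$$
where the two factors collect the loops of kinds 1 and 2.

## 4. Freezing one crossing

The *height function* of a state assigns an integer to each region of $D$. It is zero on the unbounded region to the right, and it increases by one on crossing an edge from its right to its left. It is well defined because two edges enter and two leave each crossing. The map $d$ preserves heights. Reversing a counterclockwise loop lowers the height by 2 inside the loop and leaves it unchanged outside.

Call a linear map *lowering* if it sends each state to a combination of states whose heights are nowhere larger and somewhere smaller. There are finitely many states, so lowering maps are nilpotent.

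**Definition.** A *gauge* for $T$ is a bidegree-preserving $R[H^{-1}]$-linear map $G:V\to V$ such that:

- **(G1)** $G-1$ is lowering;
- **(G2)** $G$ never changes a live smoothing from 1 to 0;
- **(G3)** the lattice $GM$ is closed under $d$, and $(GM,d)$ is bigraded homotopy equivalent to $BN(D)$ over $R$.

Let $c$ be the last crossing of $\alpha$. Let $\bar T$ be obtained by moving the tail back to just before $c$, so that $c$ becomes live. Bars denote objects associated with $\bar T$.

Name the half-edges at $c$ by compass directions, with the overstrand running from $\mathsf S$ to $\mathsf N$. The tail of $\bar T$ lies on $\mathsf S$, and the tail of $T$ lies on $\mathsf N$. Since $\mathsf S$ points into $c$, we have $\bar M=M\oplus Y_0\oplus Y_1$ according to the following table.

| Summand | Smoothing at $c$ | Strands at $c$ |
|---|---|---|
| $M$ | 0 | $\mathsf S\to\mathsf W$ (left turn), $\mathsf E\to\mathsf N$ (right turn) |
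| $M$ | 1 | $\mathsf S\to\mathsf E$ (right turn), $\mathsf W\to\mathsf N$ (left turn) |
| $Y_0$ | 0 | $\mathsf S\to\mathsf W$, $\mathsf N\to\mathsf E$ (left turns) |
| $Y_1$ | 1 | $\mathsf S\to\mathsf E$, $\mathsf N\to\mathsf W$ (right turns) |

Both $M$ and $Y_0\oplus Y_1$ are subcomplexes for $d$. By (3), $d_c=\theta_c:Y_0\to Y_1$ is an isomorphism over $R$. Hence also $\bar M=M\oplus Y_0\oplus dY_0$.

**Lemma 3.** *Let $\bar G$ be a gauge for $\bar T$. There is a chain map $\pi:\bar V\to V$ that never raises heights, with $\pi|_V=1$ and $\pi\bar GY_0=0$, such that $G=\pi\bar G|_V$ is a gauge for $T$.*

*Proof.* Define an endomorphism $U$ of $\bar V$ by
$$Uv=v,\qquad Uy=\bar Gy,\qquad U(dy)=d\bar Gy\qquad(v\in M,\ y\in Y_0).$$
It is a bidegree-preserving chain map. The identity $\theta_cy=dy-\sum_{s\neq c}d_sy$ shows that $U-1$ is lowering and that $U$ satisfies (G2) at the live crossings of $T$. In particular, $U$ is invertible.

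Let $\operatorname{pr}:\bar V\to V$ be the projection that kills $Y_0\oplus Y_1$, and put
$$\pi=\operatorname{pr}\circ U^{-1},\qquad G=\pi\bar G|_V.\tag{5}$$
The stated properties of $\pi$ follow, as do (G1) and (G2).

For (G3), note that $\bar\partial=\bar G^{-1}d\bar G$ preserves $\bar M$ and differs from $d$ by a lowering map. So
$$v\mapsto v,\qquad y\mapsto y,\qquad dy\mapsto\bar\partial y$$
defines an automorphism of $\bar M$ over $R$. Applying $\bar G$ gives
$$\bar G\bar M=\bar GM\oplus Z,\qquad Z=\bar GY_0\oplus d\bar GY_0 .$$
Here $Z$ is a contractible subcomplex. The chain map $\pi$ kills $Z$ and maps $\bar GM$ isomorphically onto $GM$. Therefore $GM$ is a subcomplex. The map $\pi:\bar G\bar M\to GM$ is split surjective as a map of bigraded modules and has contractible kernel, so it is a homotopy equivalence. ∎

The next lemma is the main computation.

**Lemma 4.** *Let $\pi:\bar V\to V$ be an $R[H^{-1}]$-linear chain map with $\pi|_V=1$ and $\pi\bar\Gamma Y_0=0$. Then $\pi\bar\Gamma|_V=\Gamma$.*

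*Proof.* Away from $c$, a state contains a path $P$ joining two of $\mathsf N,\mathsf E,\mathsf W$, and a path $P'$ from the third to the head. The ends of $P$ define the *type* of the state: $\mathsf{NE}$, $\mathsf{NW}$ or $\mathsf{WE}$.

By (P2), every crossing visited twice by $P$ is alternating. So the loops avoiding $c$ are the circles avoiding $c$ and the curves $\gamma_s$ with both visits on $P'$. Their flips agree on $V$ for $T$ and $\bar T$, and they preserve $Y_0$. Let $\Gamma'$ be the product of the corresponding factors $1+\Phi_\gamma/H$.

No loop uses $\mathsf S$, so any two loops through $c$ share an edge. By Lemma 2,
$$\bar\Gamma=(1+\bar\Psi/H)\,\Gamma',\qquad\Gamma=(1+\Psi/H)\,\Gamma',$$
where $\bar\Psi$ and $\Psi$ are the sums of the flips through $c$ for $\bar T$ and $T$. The map $\Gamma'$ restricts to automorphisms of $V$ and of $Y_0[H^{-1}]$. It therefore suffices to prove that $\pi\bar\Psi v=\Psi v$ for each state $v\in M$.

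**The map $\pi$ on $Y_0$.** A state $y\in Y_0$ has type $\mathsf{NE}$ or $\mathsf{NW}$. In type $\mathsf{NE}$, the only loop through $c$ is the circle formed by $P$, and reversing it gives a state in $M$. In type $\mathsf{NW}$, every loop through $c$ is a curve $\gamma_s$ that turns left along $\mathsf N\to\mathsf E$. By (P1) it has the tail on its right, so it is not flippable.

Thus $\bar\Psi Y_0\subset M$, and the hypothesis on $\pi$ gives
$$\pi y=-\bar\Psi y/H\quad(y\in Y_0),\qquad \bar\Psi y=0\ \text{ in type }\mathsf{NW}.\tag{6}$$

**Case 1: $v$ has type $\mathsf{NE}$.** The understrand runs $\mathsf E\to\mathsf W$. For $\bar T$, the only loop through $c$ is a circle that turns right there, and so has the arc on its left. For $T$, each loop through $c$ is a curve $\gamma_s$ running $\mathsf E\to\mathsf W$, with the tail on its right. None of these loops is flippable, so both sides vanish.

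**Case 2: $v$ has type $\mathsf{WE}$.** For $T$, the only loop through $c$ is the circle formed by $P$. The same oriented curve is the loop $\gamma_c$ for $\bar T$. The head lies on its north side. If it is flippable for $T$, it therefore runs $\mathsf E\to\mathsf W$, and $c$ is 0-smoothed. So it is flippable for $T$ exactly when it is flippable for $\bar T$, and the two flips (4) agree.

Any other flippable loop through $c$ for $\bar T$ is a curve $\gamma_s$ with one visit to $s$ on $P$ and one on $P'$. To have the tail on its left, it must turn right along $\mathsf E\to\mathsf N$. Flipping it gives a state in $Y_0$ of type $\mathsf{NW}$, which $\pi$ kills by (6). Hence $\pi\bar\Psi v=\Psi v$.

**Case 3: $v$ has type $\mathsf{NW}$.** The understrand runs $\mathsf W\to\mathsf E$. For $\bar T$, the only loop through $c$ is the circle $K$ formed by $P$. For $T$, the loops through $c$ are the curves $\gamma_s$, where $s$ is regular with one visit on $P$ and one on $P'$.

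For such an $s$, write $P=\delta\lambda$, where $\delta$ runs from $\mathsf N$ to $s$ and $\lambda$ from $s$ to $\mathsf W$. Let $\mu$ be the part of $P'$ from $\mathsf E$ to $s$. These three paths form a theta graph with cycles
$$K=\lambda\delta,\qquad K_s=\delta^{-1}\mu,\qquad\gamma_s=\lambda\mu .$$
Inspection at $c$ shows that its three faces are the left side of $K$, the left side of $K_s$, and the right side of $\gamma_s$. The tail of $T$ lies on $\delta$, so the head lies in the third face. Exactly one face is unbounded. Hence $\gamma_s$ is counterclockwise if and only if both $K$ and $K_s$ are. In that case none of the three encloses the head, and $\kappa(\gamma_s)=\kappa(K)\kappa(K_s)$.

If $K$ is not flippable, it follows that $\bar\Psi v=\Psi v=0$. Otherwise put $y=\theta_c\Phi_Kv$. Up to sign, this is a state in $Y_0$ of type $\mathsf{NW}$, and $d_cy=\Phi_Kv=\bar\Psi v$. By (6) we have $\pi y=0$, so $\pi dy=0$. Using (6) again,
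$$\pi\bar\Psi v=-\sum_{s\ne c}\pi d_sy=\frac1H\sum_{s\ne c}\bar\Psi d_sy .$$

Only terms in which $d_sy$ has type $\mathsf{NE}$ contribute. These come from the 0-smoothed crossings $s$ between $P$ and $P'$ that are alternating in $y$, or equivalently regular in $v$. The circle of $d_sy$ through $c$ is then $K_s$.

In $v$, the circle $K$ has $P'$ on its right. So in $y$ the reversed path $P$ has $P'$ on its left, and the strands turn right at $s$. Writing $\chi$ for the value of $\chi(s)$ in $y$, we get $d_sy=\chi H\theta_sy$. It remains to prove that
$$\chi\,\Phi_{K_s}\theta_s\theta_c\Phi_Kv=\Phi_{\gamma_s}v .$$

Both sides vanish unless $\gamma_s$ is counterclockwise. In that case both reverse exactly the edges of $\lambda$ and $\mu$, and the factors $\kappa$ agree. We compare the remaining signs.

For a path $\rho$, let $[\rho]$ be the ordered product of the operators $\theta$ at its frozen crossings. The first edge of $\lambda$ has colour $-\chi$, and the first edge of $\delta^{-1}$ has colour $\chi$. Omitting $\kappa$, formula (4) assigns to $K$, $K_s$ and $\gamma_s$ the operators
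$$\chi[\lambda][\delta],\qquad-\chi[\delta]^{-1}[\mu],\qquad\chi[\lambda]\theta_c[\mu]\theta_s .$$
The words $[\delta],[\lambda],[\mu]$ involve disjoint sets of crossings, and their lengths have the same parity $k$. Therefore
$$-\chi\,[\delta]^{-1}\big([\mu]\theta_s\theta_c[\lambda]\big)[\delta]=-\chi\,[\mu]\theta_s\theta_c[\lambda]=\chi\,[\lambda]\theta_c[\mu]\theta_s .$$
The first equality holds because the word in parentheses is even. In the second, moving $[\lambda]$ to the front contributes $(-1)^k$, and moving $\theta_c$ past $[\mu]\theta_s$ contributes $(-1)^{k+1}$. This is the required identity. ∎

## 5. The integral lattice and Theorem B

Let $\omega$ be the height of the region immediately to the right of the head. For a map $X$ that never raises $\omega$, let $X^0$ be its $\omega$-preserving part. Then $(XX')^0=X^0X'^0$ and $d^0=d$. If $\beta$ is trivial, then $\omega=0$ on all states, so $X^0=X$.

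**Proposition 5.** *Every $T$ has a gauge $G$ with $G^0=\Gamma$. In particular, if $\beta$ is trivial, then $\Gamma$ itself is a gauge.*

*Proof.* **Step 1: both segments trivial.** No loop separates the tail from the head, so all loops are circles. Suppose the region just inside a circle has colour $a$. Lemma 1 assigns $e_a$ and $-aHe_{-a}$ to its counterclockwise and clockwise orientations. By (4), $1+\Phi/H$ sends these to
$$e_a+e_{-a}=1\qquad\text{and}\qquad -aHe_{-a}.$$
These two elements form an $R$-basis of $A$. So $\Gamma M=BN(D)$, and $\Gamma$ is a gauge.

**Step 2: lengthening $\alpha$.** Suppose $\bar G$ is a gauge with $\bar G^0=\bar\Gamma$. Take $\pi$ and $G$ from Lemma 3. Then $\pi^0$ satisfies the hypotheses of Lemma 4, so
$$G^0=\pi^0\bar\Gamma|_V=\Gamma.$$
Steps 1 and 2 prove the proposition whenever $\beta$ is trivial.

**Step 3: $\alpha$ trivial and $\beta$ arbitrary.** Reflect the plane in a horizontal line, switch all crossings, and reverse all edge orientations in every state. This preserves the 0- and 1-smoothings, left and right, $\chi$, heights, gradings, $d$ and $BN(D)$. It turns $\beta$ into an initial overpass. The case already proved thus gives a gauge $G$ that is a product of factors $1+\Phi/H$.

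Its flippable loops of kind 2 enclose the original head, so their flips lower $\omega$. Its circles do not enclose the head. Hence $G^0$ is the product over circles alone.

For a circle $K$ meeting $\beta$ in $2n$ points, the transported flip differs from (4) in two ways: the factor $\kappa(K)$ is absent, and the word in the $\theta$'s is reversed. Reversal contributes $(-1)^n$. On the other hand, $\beta$ meets the disc bounded by $K$ in $n$ segments. The crossings in their interiors lie on circles nested in $K$, and each such circle meets $\beta$ an even number of times. So $\kappa(K)=(-1)^n$, and $G^0=\Gamma$.

Starting from Step 3 and repeating Step 2 proves the general case. ∎

*Proof of Theorem B.* Take the gauge $G$ just constructed by the recursion (5), and put $\partial=G^{-1}dG$. By (G3), $\partial$ preserves $M$ and $(M,\partial)\simeq BN(D)$. By (G2), all its components move forward in the cube and have positive length.

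To find the part of length one, consider a counterclockwise circle. A frozen crossing on it is 1-smoothed where $\alpha$ enters its disc or $\beta$ leaves it. It is 0-smoothed where $\alpha$ leaves or $\beta$ enters. So reversing the circle lowers both $\omega$ and the homological degree by 2 if the circle encloses the arc, and changes neither otherwise.

Since $G$ preserves homological degree, its block from any $u$ to the same $u$ preserves $\omega$. That block therefore equals the corresponding block of $\Gamma$, which is $\Gamma_{\rm circ}$. Hence
$$\partial_0=\Gamma_{\rm circ}^{-1}\,d\,\Gamma_{\rm circ}.\tag{7}$$
This completes the proof. ∎

## 6. Proof of Theorem A

Assume that $\beta$ is trivial. By Proposition 5, the differential
$$\partial=\Gamma^{-1}d\,\Gamma=\Gamma_{\rm arc}^{-1}\,\partial_0\,\Gamma_{\rm arc}$$
is *integral*, meaning that it preserves $M$, and $(M,\partial)\simeq BN(D)$. Its component of each length is then integral too. We show that integrality forces the stated formula.

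### The module

Let $\sigma_u$ be the state over $u$ with all circles counterclockwise. For a set $I$ of circles, identify $\prod_{K\in I}\Phi_K\,\sigma_u$ with the tensor that has $x$ on the circles in $I$ and $1$ on the others.

A frozen crossing is 1-smoothed exactly when its understrand crosses $\alpha$ from left to right. Each circle has algebraic intersection zero with $\alpha$. So there are $(\ell+w(u))/2$ frozen 1-smoothings.

Oriented smoothing preserves total turning. By Whitney's formula, the long curve formed by $\alpha$, the arc and $\beta$ has turning number $w(u)$. So $\operatorname{rot}$ equals $w(u)$ plus the degree of the tensor. The grading (2) is therefore the grading (1), and $M=C(T)$.

### The edge maps and their signs

Let $Q$ be the sum of the flips of kind 2. They commute with the circle flips, so each acts as a sign times the identity on the tensor factors. The loop $\gamma_s$ is counterclockwise exactly when reversing it lowers $w$ by 2. Thus $Q$ is as in the table, with $\varepsilon$ given by (4). By Lemma 2, $\Gamma_{\rm arc}=e^{Q/H}$.

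On each tensor factor, $\Gamma_{\rm circ}^{-1}$ sends $1\mapsto e_-$ and $x\mapsto x$. By (7), $\partial_0$ acts on the labels $e_-$ and $x$ as $d$ acts on counterclockwise and clockwise circles. It acts as the identity on uninvolved factors, since $d_s$ commutes with flips of circles avoiding $s$. It vanishes on arc-to-arc edges, where $s$ is regular.

For saddles between the arc and a circle, (3) and (P1) give:

- left merge: $e_-\mapsto0$ and $x\mapsto\pm H$;
- right merge: $e_-\mapsto\pm1$ and $x\mapsto0$;
- left split: $1\mapsto\pm x$;
- right split: $1\mapsto\pm He_-=\mp(x-H)$.

These are the tabulated maps.

For saddles between circles, the coefficient in (3) is $\pm H$ when the total turning increases and $\pm1$ when it decreases. The nonzero values are as follows.

| | Merge | Split |
|---|---|---|
| not nested | $e_-\otimes e_-\mapsto\pm e_-$, $\ x\otimes x\mapsto\pm Hx$ | $e_-\mapsto\pm He_-\otimes e_-$, $\ x\mapsto\pm x\otimes x$ |
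| nested | $e_-\otimes x\mapsto\pm He_-$, $\ x\otimes e_-\mapsto\pm x$ | $e_-\mapsto\pm e_-\otimes x$, $\ x\mapsto\pm Hx\otimes e_-$ |

In each case the two idempotent components agree, up to one sign each, with those of the map in Section 1. If the two signs differed, then twice a single component would be integral. But each component has a coefficient $\pm1/H$ in the image of $1$ or $1\otimes1$, and $2/H\notin R$. So the two signs agree.

This proves the table and specifies every sign. To find $\varepsilon$ on an edge, evaluate (3) or (4) on any one basis element on which it is nonzero, and compare with the table.

### The long differentials

Write $\partial_0=\partial'+\partial''$, where $\partial'$ collects the saddles between circles and $\partial''$ the saddles between the arc and a circle.

A flip of kind 2 does not change the circles, and a saddle between circles does not change the arc. The word in (4) is even and does not involve the crossing of that saddle. So $\partial'$ commutes with $\Gamma_{\rm arc}$, and
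$$\partial=\partial'+\Gamma_{\rm arc}^{-1}\partial''\Gamma_{\rm arc}.$$

Consider a component of the second term from $u$ to $u'$, of length $k$. It is $H^{1-k}$ times a signed sum of composites, each consisting of $k-1$ flips of kind 2 and one edge map of $\partial''$. These flips leave the circles unchanged. So either all the composites create the same circle or all absorb the same circle, and they act as the identity on the other factors.

Put $(f,g)=(x-H,\,1)$ in the first case and $(f,g)=(\operatorname{ev}_0,\operatorname{tr})$ in the second. This is an $R$-basis of $\operatorname{Hom}(R,A)$ or $\operatorname{Hom}(A,R)$, respectively. A right edge map is $\varepsilon f$, and a left edge map is $\varepsilon(f+Hg)$. The component therefore has the form
$$H^{1-k}(af+bHg),\qquad a,b\in\mathbb Z.$$

Integrality forces $a=0$ when $k\ge2$, and also $b=0$ when $k\ge3$. So all components of length at least three vanish. The part of length two is $(\partial''Q-Q\partial'')/H$, and only its $g$-terms survive. These are exactly $LQ-QL$. ∎

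**Underpasses.** Reflecting the plane and switching all crossings turns an underpass closure into an overpass closure. It preserves $BN(D)$, exchanges left and right, and negates $w$. So Theorem A applies to underpasses as well.

Define $L'$ as $L$ was defined, but on right edges. The equation $a=0$ for $k=2$ says that $L+L'$ commutes with $Q$. Thus the choice of side is immaterial modulo 2, and we also recover Boozer's formula for the underpass closure.

**Example.** Take the two-crossing tangle in Figure 1 of [Bo1]. Three vertices of its cube carry $R$, and the last carries $A$.

For the overpass closure, the three generators map to $\pm1$, $\pm x$ and $\pm(x-H)$, the first by a long differential. The homology is $R$, as expected for the unknot.

For the underpass closure, $Q=0$. The homology is $R\oplus A/(x,x-H)=R\oplus R/(H)$, the reduced Bar-Natan homology of the trefoil.

## 7. Annular links and Theorem C

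Let $J$ be an annular link diagram. Let the long strand be its axis, passing over $J$ along $\alpha$ to the centre and under $J$ along $\beta$ on the way out. Then $T$ is $J$ together with a short crossingless arc at the centre.

Identify the factors of the inessential circles with $A$, as in Section 6. Label each essential circle $v_+$ or $v_-$ according to its orientation. Essential circles are not flippable. Formulas (3) and (7) give the following maps modulo $(2,H)$.

- Saddles among inessential circles act by $m$ and $\Delta$.
- An inessential circle merges into an essential one by $\operatorname{ev}_0$, and splits from it with label $x$.
- Two essential circles merge by $v_\pm\otimes v_\mp\mapsto x$ and $v_\pm\otimes v_\pm\mapsto0$.
- An inessential circle splits into two essential ones by $1\mapsto v_+\otimes v_-+v_-\otimes v_+$ and $x\mapsto0$.

This is the annular Khovanov complex of $J$ over $\mathbb F_2$.

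*Proof of Theorem C.* In the situation above, the count of frozen smoothings in Section 5 shows that the homological degree is
$$|u|+\#v_+-\#v_-+\text{constant}.$$
The parity of the number of essential circles is independent of $u$. So a map of homological degree one has no component of length two. It therefore suffices to find $J$ whose annular Khovanov homology over $\mathbb F_2$ has a different dimension from the reduced Khovanov homology of $D$.

We use two standard computations over $\mathbb F_2$ [KA]. The unreduced Khovanov homology of the trefoil has dimension 6. The reduced Khovanov homology of the $(3,4)$ torus knot has dimension 5.

Write $b_i$ for the braid generators, and let $J$ be the closure of the 2-braid $b_1^3$. Only the all-zero resolution has essential circles. So the annular complex differs from the ordinary complex of the trefoil only in its first differential, whose rank drops from 2 to 1. Its homology has dimension $6+2=8$.

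The union of $J$ with its axis is the closure of
$$b_1^3\,b_2b_1^2b_2=(b_1b_2)^3b_1.$$
This is one smoothing of the last crossing of $(b_1b_2)^4$, whose closure is the $(3,4)$ torus knot. In the other smoothing, the full twist $(b_1b_2)^3$ unwinds against the cap, leaving an unknot. By the skein exact triangle, the reduced Khovanov homology of $D$ has dimension at most $5+1=6<8$. ∎
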